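# Higher Cohomology and the Axiom of Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass proved that the axiom of choice holds if and only if every discrete set has trivial first cohomology. We settle the corresponding problem in all higher degrees, using the resolution-free approach to Ext groups. For each $d\ge 1$ we construct a model of ZF with dependent choice in which the cohomology of sets vanishes above degree $d$ but not in degree $d$. In this model, the global dimension of every nonzero countable ring is its classical value plus $d$. Thus the integers can have any positive global dimension, and we show that the value $1$ is equivalent to choice. For $d=1$ we also prove a nonabelian statement, which selects a representative from every isomorphism class of structures.

## 1 Introduction

Homological algebra measures the failure of surjections to split, and the axiom of choice (AC) says that surjections of sets always split. Blass made this connection precise. He showed that AC is equivalent to the projectivity of all free abelian groups [3], and he proposed classifying failures of choice by the cohomology of discrete spaces [4]. In particular, he proved that AC is equivalent over ZF to the vanishing of $H^1(X;A)$ for all sets $X$ and abelian groups $A$. First cohomology also features in Niemiro's recent proof that the Nielsen–Schreier theorem implies choice [14].

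These results concern degree one. They leave two questions open, which we put in our own words.

1. Does the vanishing of $H^n(X;A)$ for all $X$ and $A$ imply AC when $n\geq 2$?
2. Which values can the global dimension of $\mathbb Z$, or of a field, take in a model of ZF?

We know of no earlier answer to the first question for any $n\ge2$. Nor do we know of a model of $\mathrm{ZF}+\neg\mathrm{AC}$ in which $\mathbb Z$ has been shown to have finite global dimension.

The closest work is in topos theory. Christensen and Flaten compute a nonzero $\operatorname{Ext}^2_{\mathbb Z}$ in a model of homotopy type theory [6], and Anel and Barton study choice axioms of bounded homotopy dimension in $\infty$-toposes [1]. Finite cohomological dimension is familiar for toposes of sheaves and of continuous group actions. However, the former usually lack excluded middle, and the latter correspond to set theory with atoms. Atoms make a real difference here: a field of global dimension $0$ yields the axiom of multiple choice [5], which is weaker than AC with atoms but equivalent to it in ZF [8, Chapter 9]. The Jech–Sochor transfer theorem does not apply either, since our vanishing statements range over the whole universe.

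Our starting point is Flaten's treatment [7] of Yoneda Ext [17] in univalent foundations. It needs no projective or injective resolutions, and it works with the extensions themselves, passing to equivalence classes only at the end. Its main theorem is a fibre sequence, which says that an extension of $B$ *together with a splitting* over $B'\subseteq B$ is the same thing as an extension of $B/B'$. We use this idea in all degrees. Keeping partial trivialisations as data lets us select them definably and glue them, which we could not do with their mere existence. The outcome is the following.

**Theorem 16.** *Let $d\ge1$. If ZF is consistent, then so is ZF with dependent choice and the following statements:*

1. *$H^n(X;A)=0$ for all sets $X$, abelian groups $A$ and $n>d$, but $H^d(X;A)\neq0$ for some $X$ and $A$;*
2. *the global dimension of every nonzero countable ring is its classical global dimension plus $d$.*

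So the answer to the first question is negative for every $n\ge2$, and the vanishing statements form a strictly decreasing sequence of choice principles. In these models $\mathbb Q$ and $\mathbb F_p$ have global dimension $d$, and $\mathbb Z$ has global dimension $d+1$. The value $1$ for $\mathbb Z$ is equivalent to AC (Proposition 3), and the value $\infty$ occurs as well (Remark 17).

In Section 3 we construct the model from a long tower of torsors under products of $d$ free groups. Section 4 proves the upper bounds, using that such a product has cohomological dimension at most $d$. Section 5 proves the lower bounds, by combining cup products with a counting argument of Kuratowski.

**Notation and conventions.** We work in ZF unless we say otherwise. Rings are unital and modules are left modules. A *countable ring* has a subset of $\omega$ as its underlying set. We write $M[X]$ for the direct sum of copies of $M$ indexed by $X$. Unadorned tensor products are over $\mathbb Z$. Our references are [12] for homological algebra and [9] for forcing and definability.

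## 2 Preliminaries

### 2.1 Yoneda Ext without Choice

Fix a ring $\Lambda$. A **resolution** of a module $B$ is any exact sequence $\cdots\to K_1\to K_0\to B\to0$; its terms need not be projective. An **$n$-extension** of $B$ by $A$ is a resolution with $K_n=A$ and $K_i=0$ for $i>n$. Two $n$-extensions are equivalent if they are joined by a finite zig-zag of chain maps which are the identity on $A$ and $B$.

The classes form an abelian group $\operatorname{Ext}^n_\Lambda(B,A)$, which may be a proper class. An extension in the zero class is **trivial**. The zero class contains the split sequence when $n=1$, and the sum of the complexes $A=A$ and $B=B$ when $n\geq2$.

These groups are additive in each variable, splicing is bilinear, and the long exact sequences hold [12, XII.4–5]. The proofs manipulate finite diagrams and use no choice; see also [7, 6]. Direct sums and directed colimits of modules are exact in ZF. We need two further standard facts.

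* **(E1)** Let $Z$ be a resolution of $B$, and let $u:Z_n\to A$ satisfy $u\partial=0$. Replacing $Z_{n-1}$ by its pushout along $u$ gives an $n$-extension $E$ of $B$ by $A$, with a chain map $Z\to E$ whose component in degree $n$ is $u$.
* **(E2)** Assume AC. Given a chain map from a free resolution $Z$ of any module to a trivial $n$-extension by $A$, its component $Z_n\to A$ factors through $\partial:Z_n\to Z_{n-1}$ [12, III.6].

**Definition 1.** The **cohomology** of a set $X$ is $H^n(X;A):=\operatorname{Ext}^n_{\mathbb Z}(\mathbb Z[X],A)$. The **global dimension** $\operatorname{gl.dim}\Lambda$ is the least $m\ge0$ such that $\operatorname{Ext}^{m+1}_\Lambda$ vanishes identically, or $\infty$ if there is none.

An extension of $\mathbb Z[X]$ by $A$ amounts to an $X$-indexed family of $A$-torsors, so $H^1$ is the group studied by Blass. Every $(n+1)$-extension of $B$ is a splice of a short exact sequence with an $n$-extension of $B$. Hence if $H^n$ or $\operatorname{Ext}^n_\Lambda$ vanishes identically, then so do all the higher groups.

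We now describe the trivialisations that we will keep as data. Let $K$ be a resolution of $B$, and let $B'\subseteq B$ be a submodule. An **$\ell$-shortening of $K$ over $B'$** is a resolution $Q$ of $B'$ with $Q_i=0$ for $i>\ell$, together with a chain map $Q\to K$ covering the inclusion. For example, a $0$-shortening of a short exact sequence is a splitting over $B'$.

**Lemma 2.** *Let $n\ge2$. An $n$-extension of $B$ by $A$ which has an $(n-1)$-shortening over $B$ is trivial.*

*Proof.* If $Q$ is the shortening, then
$$0\to A\to A\oplus Q_{n-1}\to Q_{n-2}\to\cdots\to Q_0\to B\to0$$
is exact and maps to the given extension. It also maps to the sum of $A=A$ and $B=B$, by the projection to $A$ and the augmentation $Q_0\to B$. ∎

The least possible global dimension of $\mathbb Z$ is easily dealt with.

**Proposition 3.** *The axiom of choice holds if and only if $\operatorname{gl.dim}\mathbb Z=1$.*

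*Proof.* The forward implication is classical. Conversely, let $Y\to X$ be a surjection, and let $V$ be the kernel of $\mathbb F_2[Y]\to\mathbb F_2[X]$. The short exact sequence $\mathbb Z[X]\xrightarrow{2}\mathbb Z[X]\to\mathbb F_2[X]$ gives an exact sequence
$$H^1(X;V)\xrightarrow{\ 2\ }H^1(X;V)\longrightarrow\operatorname{Ext}^2_{\mathbb Z}(\mathbb F_2[X],V)=0.$$
The first map is zero because $2V=0$, so $H^1(X;V)=0$. Therefore $\mathbb Z[X]\to\mathbb F_2[X]$ lifts to $\mathbb F_2[Y]$. The support of the lift of $x$ meets the fibre over $x$ in a nonempty finite set. This proves the axiom of multiple choice, which implies AC in ZF [8, Theorem 9.1]. ∎

### 2.2 Definability and Absoluteness

For a set $p$, let $\mathrm{OD}(p)$ be the class of sets definable from $p$ and ordinals. The elements of such a set need not be in $\mathrm{OD}(p)$. There is a surjection from the ordinals onto $\mathrm{OD}(p)$, and hence a well-ordering $<_p$ of this class, both definable uniformly from $p$ [9, Chapter 13]. The *$<_p$-least* member of a class always means its least member in $\mathrm{OD}(p)$.

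**Lemma 4.** *A countable ring $\Lambda$ has the same global dimension in all inner models of ZFC which contain it.*

*Proof.* In ZFC, the global dimension is the supremum of the projective dimensions of the cyclic modules [2]. So $\operatorname{gl.dim}\Lambda\le m$ says that for each left ideal $I$, the module $\Lambda/I$ has a resolution of length at most $m$ by direct summands of countable free modules. This statement is $\Pi^1_2$ in $\Lambda$. By Shoenfield's absoluteness theorem, each of the models agrees about it with $L[\Lambda]$. ∎

We call this common value the **classical global dimension** $\operatorname{cl.dim}\Lambda$.

## 3 The Tower of Torsors

### 3.1 The Model

We force over $L$; as usual, this yields consistency results relative to ZF. Fix $d\ge1$ and a regular cardinal $\kappa>\aleph_d$.

For $\alpha\le\kappa$, let $G_\alpha$ be the product of $d$ free groups, the $i$-th of which has generators $g_{i,\zeta}$ for $\zeta<\alpha$. Put $G:=G_\kappa$. For $\alpha\le\alpha'$, killing the generators with $\zeta\ge\alpha$ defines a homomorphism $G_{\alpha'}\to G_\alpha$, written $\gamma\mapsto\gamma_\alpha$.

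Let $\mathbb P$ be the forcing which adds, with finite conditions, a Cohen real $r(\alpha,h)$ for each $\alpha<\kappa$ and $h\in G_\alpha$. It has the countable chain condition (ccc). Write $L[r]$ for the generic extension. The new reals are pairwise distinct, so we may define
$$T_\alpha:=\{r(\alpha,h):h\in G_\alpha\},\qquad r(\alpha,h)\cdot g:=r(\alpha,hg),$$
and maps $T_{\alpha'}\to T_\alpha$ sending $r(\alpha',h)$ to $r(\alpha,h_\alpha)$. Each $T_\alpha$ is a right $G_\alpha$-torsor. Let $\mathbf T$ be the whole system of sets, actions and maps. Our model is
$$N:=L(\mathbf T),$$
the least inner model of ZF having $\mathbf T$ as an element.

The group $G$ acts on $\mathbb P$ by permuting coordinates, so that $\gamma\dot r(\alpha,h)=\dot r(\alpha,\gamma_\alpha h)$. This action fixes the canonical name for $\mathbf T$. It moves the names of the base points $t_\alpha:=r(\alpha,1)$, which are not part of the structure $\mathbf T$.

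For $\beta<\kappa$, let $W_\beta$ be the generic extension of $L$ by the indexed family of the reals $r(\alpha,h)$ with $\alpha\le\beta$. This family is definable from $\mathbf T$ and $t_\beta$, so $W_\beta\subseteq N$. From now on, $\mathrm{OD}$ is computed in $N$.

**Lemma 5.**

1. *The cardinal $\kappa$ is regular in $N$.*
2. *Every element of $N$ lies in $\mathrm{OD}(\mathbf T,t_\alpha)$ for all sufficiently large $\alpha<\kappa$.*
3. *Every sequence of ordinals of length less than $\kappa$ in $L[r]$ lies in some $W_\beta$.*
4. *The model $N$ satisfies $\mathrm{DC}_\lambda$ for every $\lambda<\kappa$.*

*Proof.* Parts (1) and (3) follow from the ccc, since a nice name for a sequence as in (3) mentions fewer than $\kappa$ coordinates.

Every element of $L(\mathbf T)$ is definable there from $\mathbf T$, ordinals, and finitely many members of the transitive closure of $\mathbf T$. Those members are in turn definable from $\mathbf T$, ordinals, and finitely many of the reals $r(\alpha',h)$. For $\alpha\ge\alpha'$, we obtain $r(\alpha',h)$ by projecting $t_\alpha$ to $T_{\alpha'}$ and acting by $h\in L$. This proves (2).

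For (4), consider a sequence in $L[r]$ of fewer than $\kappa$ elements of $N$. Its terms lie in a single class $\mathrm{OD}(\mathbf T,t_\alpha)$, so it is coded by a sequence of ordinals, which belongs to $N$ by (3). Thus $N$ is closed under such sequences and inherits $\mathrm{DC}_\lambda$ from $L[r]$. ∎

Part (4) follows a standard pattern for symmetric extensions; see Karagila [10].

### 3.2 Small Definable Sets

Until the end of Section 4 we work inside $N$. A **parameter** is a tuple $p$ which has $\mathbf T$ as an entry. When modules are involved, the countable ring $\Lambda$ is an entry as well. A set is **small** if it is well-orderable and of cardinality less than $\kappa$. Each $T_\alpha$ is small, and finite products, images and $\Lambda$-linear spans of small sets are small.

Given $p$, say that $y$ has **level at most $\alpha$** if $y\in\mathrm{OD}(p,t)$ for some $t\in T_\alpha$. Any two points of $T_\alpha$ differ by a constructible group element. So in that case $y\in\mathrm{OD}(p,t')$ for *every* $t'\in T_{\alpha'}$ and every $\alpha'\ge\alpha$.

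**Lemma 6.** *Let $p$ be a parameter.*

1. *Every set has a level below $\kappa$, and the levels of the elements of a small set are bounded below $\kappa$.*
2. *Every element of an $\mathrm{OD}(p)$ set $S$ lies in a small $\mathrm{OD}(p)$ subset of $S$.*
3. *Let $M\to M'$ be an $\mathrm{OD}(p)$ surjection of modules. Every small $\mathrm{OD}(p)$ submodule $C\subseteq M'$ is the image of a small $\mathrm{OD}(p)$ submodule of $M$.*

*Proof.* Part (1) follows from Lemma 5(1) and (2).

For (2), fix a definition of $y\in S$ from $p$, ordinals and some $t\in T_\alpha$. Let $t$ vary over $T_\alpha$, and collect the elements of $S$ which the same formula then defines.

For (3), regularity gives an $\alpha$ such that each $c\in C$ has a preimage of level at most $\alpha$. For $t\in T_\alpha$, let $s(t,c)$ be the $<_{p,t}$-least preimage of $c$. The function $s$ is $\mathrm{OD}(p)$, and we take the span of its range. ∎

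### 3.3 Choice up to Canonical Isomorphism

The mechanism behind our upper bounds is easiest to see when $d=1$, where it needs no commutativity. A **clique** in a groupoid is a nonempty family of objects $y_t$ with arrows $u_{t,t'}:y_t\to y_{t'}$ such that $u_{t',t''}u_{t,t'}=u_{t,t''}$.

**Proposition 7.** *Let $d=1$. There is a class function, definable from $\mathbf T$, which assigns a clique to every nonempty connected groupoid.*

*Proof.* Let $\mathcal G$ be such a groupoid, and put $p=(\mathbf T,\mathcal G)$. It suffices to find an $\mathrm{OD}(p)$ clique, since we can then take the $<_p$-least one.

By Lemma 6(2) there is a nonempty small $\mathrm{OD}(p)$ set $O$ of objects. Choose $\alpha$ so that the elements of $O$ have level at most $\alpha$, and so that there is an arrow of level at most $\alpha$ from any one of them to any other. For $t\in T_\alpha$, let $y_t$ be the $<_{p,t}$-least element of $O$. For $\zeta<\alpha$, label the edge from $t$ to $tg_{1,\zeta}$ by the $<_{p,t}$-least arrow $y_t\to y_{tg_{1,\zeta}}$.

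These edges form a tree on $T_\alpha$, because $G_\alpha$ is free. Composing the labels and their inverses along paths in this tree gives the clique. ∎

In the language of nonabelian cohomology, every gerbe over a set is neutral. Here is a concrete consequence. For structures with no relations or operations, it concerns the cardinal representatives studied by Pincus [16].

**Corollary 8.** *Let $d=1$. There is a class function $R$ on first-order structures such that $R(M)\cong M$, and $R(M)=R(M')$ whenever $M\cong M'$.*

*Proof.* Apply Proposition 7 to the groupoid of structures of least rank isomorphic to $M$. Let $R(M)$ be the structure of compatible families of elements in the resulting clique. ∎

## 4 The Vanishing Theorem

This section proves the upper bounds.

**Theorem 9.** *The following hold in $N$.*

1. *$H^{d+1}(X;A)=0$ for every set $X$ and abelian group $A$.*
2. *$\operatorname{gl.dim}\Lambda\le\operatorname{cl.dim}\Lambda+d$ for every countable ring $\Lambda$.*

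We first construct shortenings over small submodules, and then glue them. Fix a parameter $p$. Call an $\mathrm{OD}(p)$ module $Q$ **$\alpha$-projective** if it has the following property: whenever $M\to M'$ is an $\mathrm{OD}(p)$ surjection and all elements of $M$ have level at most $\alpha$, every $\mathrm{OD}(p)$ homomorphism $Q\to M'$ has an $\mathrm{OD}(p)$ lift to $M$. This property is preserved by finite direct sums.

**Lemma 10.** *Let $Y$ be an $\mathrm{OD}(p)$ module, and let $(\sigma_t)_{t\in T_\alpha}$ be an $\mathrm{OD}(p)$ family of linear sections of $\Lambda[Y]\to Y$. Then $Y[T_\alpha\times J]$ is $\alpha$-projective for every $J\in L$.*

*Proof.* Let $f:Y[T_\alpha\times J]\to M'$ be given, with components $f_{t,j}$. Define $\Lambda[Y]\to M$ by sending the basis element $y$ to the $<_{p,t}$-least preimage of $f_{t,j}(y)$. Its composite with $\sigma_t$ lifts $f_{t,j}$. The family of these composites is $\mathrm{OD}(p)$. ∎

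**Lemma 11.** *Let $K$ be an $\mathrm{OD}(p)$ resolution of $B$, and let $C\subseteq B$ be a small $\mathrm{OD}(p)$ submodule. Suppose either that $\operatorname{cl.dim}\Lambda\le m$, or that $m=0$ and $C$ is free on one $\mathrm{OD}(p)$ generator. Then $K$ has an $\mathrm{OD}(p)$ $(d+m)$-shortening over $C$.*

*Proof.* Repeated use of Lemma 6(3) gives small $\mathrm{OD}(p)$ submodules $K'_i\subseteq K_i$ for which
$$K'_{d+m}\to\cdots\to K'_0\to C\to0$$
is exact.

Next, form the exact sequence $0\to Y_m\to\cdots\to Y_0\to C\to0$ as follows. For $i<m$, the module $Y_i$ is free on the underlying set of the preceding kernel, starting with $C$. The module $Y_m$ is the last kernel; for $m=0$ this means $Y_0=C$. These modules are small and $\mathrm{OD}(p)$. Choose $\alpha$ bounding the levels of the elements of $C$ and of all the $K'_i$ and $Y_i$.

We claim that each $Y_i$ has a family of sections as in Lemma 10. This is clear for a free module with an $\mathrm{OD}(p)$ basis. It remains to treat $Y_m$ when $\operatorname{cl.dim}\Lambda\le m$. For $t\in T_\alpha$, the order $<_{p,t}$ identifies the whole exact sequence with a copy whose underlying sets are ordinals. Code this copy, its bases and $\Lambda$ canonically by a set of ordinals $z_t$. By Lemma 4, the copy of $Y_m$ is projective in $L[z_t]$. Take the first section in the canonical well-ordering of $L[z_t]$, and transport it back to obtain $\sigma_t$. This proves the claim.

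The augmentation ideal of a free group is a free module. Tensoring $d$ of the resulting two-term resolutions gives, in $L$, a free $\mathbb ZG_\alpha$-resolution $R$ of $\mathbb Z$ of length at most $d$. Let $J_k$ be the basis of $R_k$, and put
$$\widetilde R:=\mathbb Z[T_\alpha]\otimes_{\mathbb ZG_\alpha}R.$$
This complex is $\mathrm{OD}(p)$, and its terms are $\mathbb Z[T_\alpha\times J_k]$. Any point of $T_\alpha$ identifies it with $R$. Hence its augmentation to $\mathbb Z$ is a chain homotopy equivalence of complexes of abelian groups.

It follows that $Q:=\widetilde R\otimes Y$ is an $\mathrm{OD}(p)$ resolution of $C$ of length at most $d+m$. Its terms are $\alpha$-projective by Lemma 10. We can therefore lift the identity of $C$, one degree at a time, to $\mathrm{OD}(p)$ maps $Q_i\to K'_i$ commuting with the differentials. ∎

The gluing step is an analogue, for resolutions of any length, of the quotient construction behind Flaten's fibre sequence [7, Section 4]. Its proof is that of the horseshoe lemma and involves no choices.

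**Lemma 12.** *Let $\varphi:P\to K$ be an $\ell$-shortening over $B'\subseteq B$. The mapping cone of $\varphi$ is a resolution of $B/B'$. Any $\ell$-shortening of the cone over $B''/B'$ canonically determines an $\ell$-shortening of $K$ over $B''$ which extends $\varphi$.*

*Proof.* The cone has terms $K_i\oplus P_{i-1}$, where $P_{-1}=0$, and differential $\partial(k,u)=(\partial k+\varphi u,-\partial u)$. Since $B'\to B$ is injective, the long exact homology sequence shows that the cone resolves $B/B'$.

Let $(\psi,\chi)$ be the components of a shortening from $Q$ to the cone. They satisfy $\psi\partial=\partial\psi+\varphi\chi$ and $\chi\partial=-\partial\chi$. Define
$$P''_i:=P_i\oplus Q_i,\qquad\partial(u,q):=(\partial u-\chi q,\partial q),\qquad\varphi''(u,q):=\varphi u+\psi q.$$
The two identities show that $P''$ is a complex and that $\varphi''$ is a chain map. Augment $P''$ by the composite $P''_0\to K_0\to B$, which lands in $B''$. Then $0\to P\to P''\to Q\to0$ is a short exact sequence of augmented complexes over $0\to B'\to B''\to B''/B'\to0$. The outer two are exact, so the middle one is too. ∎

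*Proof of Theorem 9.* (1) Let $K$ be a $(d+1)$-extension of $\mathbb Z[X]$ by $A$. For $x\in X$, apply Lemma 11 with the parameter $p_x=(\mathbf T,\mathbb Z,K,x)$, with $C=\mathbb Zx$ and with $m=0$. Let $Q^x\to K$ be the $<_{p_x}$-least $d$-shortening over $\mathbb Zx$. This defines a family indexed by $X$. Its direct sum is a $d$-shortening over $\mathbb Z[X]$, so $K$ is trivial by Lemma 2.

(2) We may assume that $m=\operatorname{cl.dim}\Lambda$ is finite. Let $K$ be a $(d+m+1)$-extension of $B$, and put $p=(\mathbf T,\Lambda,K)$. By recursion on ordinals $\nu$, we define a chain of $(d+m)$-shortenings $\varphi^\nu$ over submodules $B^\nu\subseteq B$. The recursion is definable from $p$, so each stage is $\mathrm{OD}(p)$.

We start with zero and take directed colimits at limit stages. Suppose that $B^\nu\ne B$. By Lemma 6(2), the module $B/B^\nu$ has a nonzero small $\mathrm{OD}(p)$ submodule. By Lemma 11, the cone of $\varphi^\nu$ therefore has an $\mathrm{OD}(p)$ $(d+m)$-shortening over a nonzero submodule. Take the $<_p$-least such shortening, and obtain $\varphi^{\nu+1}$ from Lemma 12.

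The submodules $B^\nu$ increase strictly, so by Hartogs' theorem they eventually reach $B$. Then $K$ is trivial by Lemma 2. ∎

The last argument adapts Auslander's reduction to cyclic modules [2], with definability in place of choice.

## 5 The Nonvanishing Theorem

We now show that both bounds are attained. Put $D:=\omega_1\times\cdots\times\omega_d$. These cardinals are the same in all the models under consideration.

**Theorem 13.** *In $N$, let $\Lambda$ be a nonzero countable ring, and let $m\le\operatorname{cl.dim}\Lambda$ be finite. There are countable modules $A$ and $B$ such that*
$$\operatorname{Ext}^{d+m}_\Lambda(B[\kappa],A[D])\ne0.$$
*If $m=0$, we may take $A=B=\Lambda$.*

### 5.1 The Extension

Put $n:=d+m$. By Lemma 5(3), the ring $\Lambda$ lies in some $W_{\beta_0}$, which is a model of ZFC. In that model, choose a cyclic module $B$ of projective dimension at least $m$, and a resolution $P$ of $B$ by countable free modules. If $m=0$, take $B=P_0=\Lambda$. Let
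$$e:P_m\longrightarrow A:=P_m/\partial P_{m+1}$$
be the projection. With the convention $P_{-1}=0$, we have:
$$\text{there is no homomorphism }h:P_{m-1}\to A\text{ such that }e=h\partial.\tag{1}$$
For $m=0$ this says that $\Lambda\neq0$. For $m>0$, such an $h$ would split the inclusion $A\to P_{m-1}$, and $B$ would have projective dimension less than $m$. Statement (1) is $\Pi^1_1$ in codes for these countable modules, so it also holds in $L[r]$.

Let $\eta<\kappa$ and $\alpha:=\eta+\omega_d$, so that $\alpha<\kappa$. For $1\le i\le d$, define a homomorphism $a_{\eta,i}:G_\alpha\to\mathbb Z[\omega_i]$. It sends $g_{i,\eta+\zeta}$ to the basis element $\zeta$ for $\zeta<\omega_i$, and all other generators to zero. The cup product of these homomorphisms is a $d$-cocycle on the bar resolution, with values in the trivial module $\mathbb Z[D]$:
$$c_\eta[\gamma_1|\cdots|\gamma_d]:=a_{\eta,1}(\gamma_1)\otimes\cdots\otimes a_{\eta,d}(\gamma_d).$$

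The complex $Z^\eta:=\operatorname{Bar}(G_\alpha)\otimes P$ is a free resolution of $B$ over the group ring $\Lambda G_\alpha$. The map $c_\eta\otimes e$, extended by zero outside bidegree $(d,m)$, is an invariant $n$-cocycle on $Z^\eta$ with values in $A[D]$.

Twisting by the torsors gives a resolution of $B[\kappa]$ in $N$:
$$\widetilde Z:=\bigoplus_{\eta<\kappa}\mathbb Z[T_{\eta+\omega_d}]\otimes_{\mathbb ZG_{\eta+\omega_d}}Z^\eta.$$
It carries an $n$-cocycle, given on the $\eta$-th summand by $t\otimes z\mapsto(c_\eta\otimes e)(z)$. Let $E$ be the $n$-extension of $B[\kappa]$ by $A[D]$ obtained from (E1). We will show that $E$ is nontrivial.

### 5.2 Modules of Names

Suppose that $N$ contains a zig-zag witnessing that $E$ is trivial. By Lemma 5(2), this zig-zag and the data above are definable from $\mathbf T$, ordinals and one of the base points. Some condition in the generic filter forces that these definitions give such a zig-zag. Choose $\beta\ge\beta_0$ above the index of that base point and above all indices mentioned by the condition.

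We now work in $W:=W_\beta$, over which $L[r]$ is generic for the ccc forcing $\mathbb P'$ on the remaining coordinates. By the product lemma, every condition of $\mathbb P'$ forces that the definitions give a zig-zag trivialising $E$. The group
$$H:=\ker(G\to G_\beta)$$
acts on $\mathbb P'$ and fixes the canonical $\mathbb P'$-name for $\mathbf T$.

Consider a formula, with $\mathbf T$ and elements of $W$ as parameters, which is forced to define a $\Lambda$-module $M$. Let $S(M)$ consist of the $\mathbb P'$-names forced to belong to $M$, modulo forced equality. Representatives may be taken of bounded rank, so $S(M)$ is a set in $W$. It is a $\Lambda$-module by the maximum principle. By the symmetry lemma, $H$ acts on it, and homomorphisms defined in the same way induce $\Lambda H$-linear maps.

The construction $S$ is additive. It is also exact, since the maximum principle supplies a name for a preimage whenever one is forced to exist. Applying $S$ to the zig-zag shows that $S(E)$ is a trivial extension of $\Lambda H$-modules in $W$.

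Let $j:A[D]\to S(A[D])$ send an element to its check name. For $y\in S(A[D])$, define
$$\operatorname{supp}y:=\{\xi\in D:\text{some condition forces }y(\xi)\ne0\}.$$
This set is countable, because a countable maximal antichain decides $y$. The symmetry lemma gives $\operatorname{supp}(\gamma y)=\operatorname{supp}y$ for $\gamma\in H$.

Put $Z:=\operatorname{Bar}(H)\otimes P$, and regard $c_\beta$ as a cocycle on $H$ through the map $H\to G_{\beta+\omega_d}$.

**Lemma 14.** *In $W$ there is a $\Lambda H$-linear map $f:Z_{n-1}\to S(A[D])$ such that $j\circ(c_\beta\otimes e)=f\partial$.*

*Proof.* Let $\alpha=\beta+\omega_d$. Send $z\in Z^\beta$ to the name for $t_\alpha\otimes z$ in the $\beta$-th summand of $\widetilde Z$. This map is $H$-equivariant, since $\gamma$ carries that name to a name for $t_\alpha\gamma_\alpha\otimes z=t_\alpha\otimes\gamma_\alpha z$. We obtain a chain map
$$Z\to Z^\beta\to S(\widetilde Z)\to S(E),$$
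whose component in degree $n$ is $j\circ(c_\beta\otimes e)$. Now $Z$ is a free resolution over $\Lambda H$, the extension $S(E)$ is trivial, and $W$ satisfies AC. So (E2) applies. ∎

### 5.3 The Counting Argument

The next lemma is a form of Kuratowski's characterisation of the alephs [11]. The use of the $\aleph_i$ to bound homological dimensions from below goes back to Osofsky [15] and Mitchell [13].

**Lemma 15 (ZFC).** *For $1\le i\le d$ and $\xi\in D$, let $U_i(\xi)\subseteq D$ be a countable set which does not depend on the coordinate $\xi_i$. Then there is a $\xi\in D$ such that $\xi\notin U_i(\xi)$ for all $i$.*

*Proof.* Choose the coordinates in the order $\xi_d,\dots,\xi_1$. Once $\xi_{i+1},\dots,\xi_d$ are fixed, the union of the sets $U_i(\xi)$ over all values of $\xi_1,\dots,\xi_{i-1}$ has size at most $\aleph_{i-1}$. Take $\xi_i\in\omega_i$ different from the $i$-th coordinate of every point in this union. ∎

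*Proof of Theorem 13.* We continue to suppose that $E$ is trivial, and take $f$ from Lemma 14. For commuting elements of $H$, put
$$\langle\gamma_1,\dots,\gamma_k\rangle:=\sum_{\pi\in\Sigma_k}\operatorname{sgn}(\pi)\,[\gamma_{\pi(1)}|\cdots|\gamma_{\pi(k)}].$$
Given $\xi\in D$, the elements $\gamma_i:=g_{i,\beta+\xi_i}$ lie in $H$. They commute, since they belong to different factors. Let $w_\xi:=\langle\gamma_1,\dots,\gamma_d\rangle$, and let $w^i_\xi$ be the same expression with $\gamma_i$ omitted.

In the bar differential of $w_\xi$, the terms which multiply two neighbours cancel in pairs. What remains is
$$\partial w_\xi=\sum_{i=1}^d(-1)^{i-1}(\gamma_i-1)\,w^i_\xi.$$
Only the identity permutation contributes to $c_\beta(w_\xi)$, so this value is the basis element $\xi$ of $\mathbb Z[D]$. Evaluating Lemma 14 at $w_\xi\otimes v$, for $v\in P_m$, therefore gives
$$j(\xi\otimes e(v))=\sum_{i=1}^d(-1)^{i-1}(\gamma_i-1)f(w^i_\xi\otimes v)+(-1)^df(w_\xi\otimes\partial v).\tag{2}$$

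Let $U_i(\xi)$ be the union of the sets $\operatorname{supp}f(w^i_\xi\otimes v)$ over all $v\in P_m$. It is countable and does not depend on $\xi_i$. Apply Lemma 15 in $W$, and fix the resulting $\xi$. Since $H$ preserves supports, the $\xi$-coordinate of the sum over $i$ in (2) is forced to vanish.

Now evaluate the names in (2) by the generic filter, and take the $\xi$-coordinate. We obtain $e(v)=h(\partial v)$, where $h(v')$ is the $\xi$-coordinate of the value of $(-1)^df(w_\xi\otimes v')$. The map $h:P_{m-1}\to A$ is $\Lambda$-linear and belongs to $L[r]$. This contradicts (1). ∎

Combining the two bounds gives our main result.

**Theorem 16.** *Let $d\ge1$. If ZF is consistent, then so is ZF with dependent choice and the following statements:*

1. *$H^n(X;A)=0$ for all sets $X$, abelian groups $A$ and $n>d$, but $H^d(X;A)\neq0$ for some $X$ and $A$;*
2. *the global dimension of every nonzero countable ring is its classical global dimension plus $d$.*

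*Proof.* The model $N$ satisfies dependent choice by Lemma 5. The upper bounds follow from Theorem 9, and the lower bounds from Theorem 13. In particular, the case $\Lambda=\mathbb Z$ and $m=0$ gives $H^d(\kappa;\mathbb Z[D])\ne0$. ∎

The axiom of choice fails in $N$, since $\mathbb Z[\kappa]$ is not projective there. On the other hand, $\kappa$ may be taken as large as we like, so the theorem remains true with $\mathrm{DC}_\lambda$ for any prescribed cardinal $\lambda$ of $L$.

**Remark 17.** To obtain infinite dimension, take $\kappa>\aleph_\omega$ and let $G_\alpha$ be the restricted product of countably many free groups of rank $|\alpha|$. Lemma 5 is unchanged. The proof of Theorem 13 applies for every finite $d$, using the first $d$ factors. In the resulting model no $H^d$ vanishes identically, and every nonzero countable ring has infinite global dimension.

## 6 Conclusion

Blass's characterisation of the axiom of choice is special to degree one. Over ZF, the vanishing of $H^{n+1}$ on all sets is strictly weaker than the vanishing of $H^n$, for every $n\ge1$, and none of these statements follows from dependent choice. The possible global dimensions of $\mathbb Z$ are exactly $1,2,\dots,\infty$, and those of $\mathbb Q$ and $\mathbb F_p$ are exactly $0,1,\dots,\infty$. In each case the least value is equivalent to choice.

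Two questions remain. Our upper bounds use the uncountable cofinality of the tower, which also gives dependent choice, and we do not know whether finite global dimension of $\mathbb Z$ implies countable choice in ZF. We also do not know whether the vanishing of $H^{d+1}$ on all sets implies $\operatorname{gl.dim}\mathbb Z\le d+1$ for $d\geq1$, although the two statements hold together in our models.
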